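\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cy}{\mathcal{C}}

\begin{document}

\title{Multivalued solutions to elliptic equations and systems via Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Krummel's theorems on the existence of $C^{1,\mu}$ $q$-valued solutions to elliptic equations and systems, for every $\mu<1/q$, and on the real analyticity of their branch sets. The behaviour at the branch set is controlled by one weighted energy estimate, which follows from Hardy's inequality. The proofs use no frequency function, Liouville theorem, blow-up argument or majorant series.
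\end{abstract}

\section{Introduction}

In~\cite{K}, Krummel constructed $C^{1,\mu}$ $q$-valued solutions with $k$-fold symmetric boundary values on the cylinder $B^2_1\times\R^{n-2}$, extending the work of Simon and Wickramasekera~\cite{SW1} on minimal hypersurfaces. He treated the Poisson equation, quasilinear systems with small data, and quasilinear equations with large data. He also showed that branch sets lying over the axis are real analytic when the equation is. These results rest on Schauder estimates at the axis. Following~\cite{SW2}, the estimates are deduced by blow-up from a Liouville theorem, whose proof uses a frequency function and dimension reduction. We reprove Theorems 1--5 of~\cite{K} without this theory, quoting elliptic estimates only for single-valued functions.

Our starting point is the following count. An average-free $k$-fold symmetric function has no angular frequency below $1+1/q$. It therefore satisfies Hardy's inequality about each point $Y$ of the axis with constant $n/2+1/q$, in place of the usual $n/2-1$. So the energy estimate tolerates the weight $|X-Y|^{-2N}$ for every $N<n/2+1/q$. Decay of order $1+\mu$ at $Y$ requires $N>n/2+\mu$. Such an $N$ exists exactly when $\mu<1/q$. This solves the Poisson equation, and systems then follow by the contraction argument of~\cite{K}.

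For equations with large data, \cite{K} applies Leray--Schauder theory together with a second Schauder estimate, in nondivergence form. We instead modify the equation so that it is Laplace's equation for large gradients, and solve it in $W^{1,2}$. The weighted estimate shows that the maximum principle for the gradient holds across the axis, so the modification is never active. The idea of drawing gradient bounds from the behaviour of an equation at infinity goes back to Chipot and Evans~\cite{CE}.

For analyticity we replace the induction with majorants by a single contraction depending on a complex translation parameter. This is the parameter trick of Angenent~\cite{An}, localized as in~\cite{EPS}; see also~\cite{KN} for partial analyticity of single-valued solutions. We apply it to the pair $(u,Du)$ in a Morrey space, where the Laplacian can be inverted without any symmetry.

The symmetry condition and the splitting into average and average-free parts come from~\cite{SW1,SW2,K}. The Hardy inequality is of a kind well known for cones and for Aharonov--Bohm potentials, compare~\cite{LW,FKLV}, and conjugation by a weight is Agmon's method~\cite{Ag}. Related estimates at codimension two singularities have been obtained from Green's functions~\cite{D}, by approximation on cones~\cite{dBE,GY}, from the edge calculus~\cite{FMM}, and, for unrestricted branch sets, by blow-up~\cite{Lu}. We use none of them.

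\section{Preliminaries and main results}

Fix integers $n\ge3$, $m\ge1$, $q\ge2$, and $k>q$ prime to $q$. We use the following notation.
\begin{enumerate}
\item[] $B^l_R$ is the open ball of radius $R$ about $0$ in $\R^l$.
\item[] $M$ is the $q$-fold cover of $\R^n$ branched along the axis $\Gamma=\{0\}\times\R^{n-2}$. Its point $(r,\theta,y)$, $\theta\in\R/2\pi q\mathbb{Z}$, lies over $X=(x,y)=(re^{i\theta},y)$. Derivatives, integrals and $|X-Y|$ refer to the coordinates $X$. Gradients and vector fields are rows.
\item[] $B_s(X)\subset M$ is the full preimage of the Euclidean ball, $B_s=B_s(0)$, and $\Cy=\{r<1\}\subset M$.
\item[] A function is $C^j$ if its derivatives of order at most $j$ extend continuously to $\Gamma$. The H\"older seminorm $[\,\cdot\,]_{\mu;\Omega}$ refers to the path metric of $M$. Membership in $C^{1,\mu}(\Omega)$ is a condition on compact subsets of $\Omega$, and $\|u\|_{1,\mu}=\sup_\Cy|u|+\sup_\Cy|Du|+[Du]_{\mu;\Cy}$.
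\end{enumerate}

Let $u_l$ be the restriction of $u$ to $2\pi(l-1)<\theta<2\pi l$. The map $u\mapsto(u_1,\dots,u_q)$ identifies our spaces with the spaces $C^{j,\mu;q}$ of~\cite{K}, with equivalent norms. It takes a solution on $M$ to a $q$-valued solution $\tilde u=\{u_1,\dots,u_q\}$ that can branch only along $\Gamma$. Functions on $\R^n$ are regarded as functions on $M$ and called single-valued.

The map $\Phi(r,\theta,y)=(re^{i\theta/q},y)$ is bi-Lipschitz from $M$ onto $\R^n$, and we use it to define $W^{1,2}$. Equations are understood weakly, with test functions supported away from $\Gamma$. Since $\Gamma$ has codimension two, a logarithmic cutoff shows that these test functions are dense in $W^{1,2}_0(\Omega)$ for every open $\Omega\subset M$. Thus an equation or inequality for $\dv f+g$ with $f,g\in L^2_{\rm loc}(\Omega)$ holds across $\Gamma$.

We write $u=\bar u+u^\circ$, where $\bar u=q^{-1}\sum_{l=1}^q u(r,\theta+2\pi l,y)$ is single-valued and $u^\circ$ is the \emph{average-free part}. This splitting commutes with $D$. Let $\sigma$ be the map $\theta\mapsto\theta+2\pi q/k$ of $M$, and let $\mathbf R\ne I$ be the rotation of $\R^n$ that it covers. This rotation generates the same group as the rotation by $2\pi/k$. A function is \emph{symmetric} if $u\circ\sigma=u$. A vector field is symmetric if $(f\circ\sigma)\mathbf R=f$, as holds for the gradient of a symmetric function.

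\begin{thm}\label{T1}
Let $0<\mu<1/q$. Let $f,g,\varphi$ be continuous and symmetric on $\overline\Cy$, with $H=[f]_{\mu;\Cy}+\sup_\Cy|g|+\sup_{\partial\Cy}|\varphi|<\infty$. Then
\[
\Delta u=\dv f+g\ \text{ in }\Cy,\qquad u=\varphi\ \text{ on }\partial\Cy
\]
has a unique bounded solution $u\in C^0(\overline\Cy)\cap C^{1,\mu}(\Cy)$. It is symmetric, $\sup|u|\le C(n,q,\mu)H$, and $u$ inherits any periods of the data in $y$.
\end{thm}

\begin{thm}\label{T2}
Let $0<\mu<1/q$. Let $F\in C^2(\R^{mn};\R^{mn})$ and $G\in C^1(\R^m\times\R^{mn};\R^m)$ vanish at the origin together with their first derivatives, and satisfy $F(P\mathbf R)=F(P)\mathbf R$ and $G(Z,P\mathbf R)=G(Z,P)$. There are $\varepsilon,C>0$, depending only on $n,m,q,\mu,F,G$, such that for every symmetric $\varphi:\overline\Cy\to\R^m$ with $\|\varphi\|_{1,\mu}\le\varepsilon$ the problem
\[
\Delta u=\dv F(Du)+G(u,Du)\ \text{ in }\Cy,\qquad u=\varphi\ \text{ on }\partial\Cy
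\]
has a symmetric solution with $\|u\|_{1,\mu}\le C\|\varphi\|_{1,\mu}$.
\end{thm}

This covers the minimal surface system. For a single equation the data need not be small.

\begin{thm}\label{T3}
Let $A\in C^2(\R^n;\R^n)$ and $B\in C^1(\R\times\R^n)$ satisfy $A(P\mathbf R)=A(P)\mathbf R$, $B(Z,P\mathbf R)=B(Z,P)$ and $D_ZB\le0$. Suppose that $\lambda(P)|\xi|^2\le D_jA^i(P)\xi_i\xi_j\le\Lambda(P)|\xi|^2$ with $\lambda,\Lambda$ continuous and positive, and that
\begin{align}
B(Z,P)\operatorname{sgn}Z&\le\lambda(P)(\beta_1|P|+\beta_2),\label{s1}\\
\Lambda(P)+|B(Z,P)|&\le\beta_3\lambda(P)|P|^2\quad\text{for }|P|\ge1,\label{s2}
\end{align}
with constants $\beta_i>0$. For every symmetric $\varphi$ with $\|\varphi\|_{C^2(\overline\Cy)}<\infty$ the problem
\[
\dv A(Du)+B(u,Du)=0\ \text{ in }\Cy,\qquad u=\varphi\ \text{ on }\partial\Cy
\]
has a symmetric solution that belongs to $C^{1,\mu}(\overline\Cy)$ for all $\mu\in(0,1/q)$.
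\end{thm}

The last result combines Theorems 4 and 5 of~\cite{K}. It assumes no symmetry.

\begin{thm}\label{T4}
There is $\varepsilon=\varepsilon(n,m,q)>0$ with the following property. Let $\tilde u$ be a $C^1$ $q$-valued function from $B^n_1$ to $\R^m$ with $\|\tilde u\|_{C^1}\le1/2$. Suppose that near each point off $\Gamma$ it splits into $q$ single-valued $C^1$ solutions of
\begin{equation}\label{eq}
\dv A(X,u,Du)+B(X,u,Du)=0,
\end{equation}
where $A,B$ are real analytic on $B^n_1\times B^m_1\times B^{mn}_1$. Suppose also that
\begin{equation}\label{ell}
\text{{\rm(i)} $m=1$ and $D_PA\ge\lambda I$ for a constant $\lambda>0$,\quad or\quad {\rm(ii)} $|D_PA-I|\le\varepsilon$.}
\end{equation}
Then for each $R<1$ there is $C=C(n,m,q,A,B,R)$ such that
\begin{equation}\label{an}
|D_y^\gamma\tilde u|+|D_y^\gamma D\tilde u|\le p!\,C^p\quad\text{in }B^n_R,\qquad p=|\gamma|\ge1.
\end{equation}
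The branch set of the graph consists of at most $q/2$ real analytic submanifolds of dimension $n-2$.
\end{thm}

\begin{rmk}
Our wording differs from the 2013 text of~\cite{K} in three places.

(a) The symmetry displayed in Section 2 there is literally invariance under $\theta\mapsto\theta+2\pi/k$, which forces $u$ to be single-valued. Ours is the one used in Section 4 there. Our proofs apply unchanged to the literal one.

(b) Theorem 2 is stated there with the same $\varepsilon$ bounding $\varphi$ and $u$, but a factor $C$ is necessary. For $F=G=0$ and $\varphi=c\cos y_1$, the bounded solution is $\varphi\,I_0(r)/I_0(1)$, with $I_0$ the modified Bessel function, and its norm is strictly larger than that of $\varphi$.

(c) We display the dependence of the constant in \eqref{an} on the distance to $\partial B^n_1$. The proof in~\cite{K} likewise chooses its constants after fixing an interior ball.
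\end{rmk}

Corollary 1 of~\cite{K}, on continuous boundary values, is deduced there from Theorem~\ref{T3} by an interior gradient estimate. We do not revisit that deduction.

\section{Elliptic estimates on the branched cover}

We use the following facts about single-valued functions. A few others are stated where they are needed.

\smallskip\noindent
\emph{Schauder estimate} \cite[Sections 8.6, 8.10, 8.11]{GT}. Let $U_t$ be the intersection of $B^2_1\times\R^{n-2}$ with the ball of radius $t$ about a point of its closure, and let $t\le1/4$. If $v\in W^{1,2}(U_{2t})$ solves $\Delta v=\dv f+g$ and vanishes where $r=1$, then
\begin{multline}\label{sch}
t^{-1-\mu}\sup_{U_t}|v|+t^{-\mu}\sup_{U_t}|Dv|+[Dv]_{\mu;U_t}\\
\le C(n,\mu)\Big(t^{-1-\mu-n/2}\|v\|_{L^2(U_{2t})}+[f]_{\mu;U_{2t}}+\sup|g|\Big).
\end{multline}

In the next two statements $z\in W^{1,2}$ is scalar, the domain is bounded, the coefficients are bounded and measurable, and $a$ is uniformly positive definite. By means of $\Phi$, both statements hold on $M$ as well.

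\smallskip\noindent
\emph{Maximum principle} \cite[Theorem 8.1]{GT}. If $\dv(aDz)+b\cdot Dz+cz\ge0$ and $c\le0$, then $\sup z$ is at most the supremum of $z^+$ on the boundary.

\smallskip\noindent
\emph{De Giorgi--Nash theorem} \cite[Theorem 8.24]{GT}. A bounded solution of $\dv(aDz+b)=0$ is locally H\"older continuous, with exponent and norm controlled by the bounds on $z$ and on the coefficients.

\smallskip
Say that $v$ has \emph{gap $\nu$} if its Fourier series $\sum_jv_j(r,y)e^{ij\theta/q}$ contains only terms with $|j|/q\ge\nu$. Then $\nu^2\int v^2\,d\theta\le\int v_\theta^2\,d\theta$. Average-free functions have $v_0=0$, and symmetric functions have $v_j=0$ unless $k\mid j$. Hence
\begin{equation}\label{gap}
u^\circ\text{ has gap }1/q,\qquad\text{and gap }1+1/q\text{ if $u$ is symmetric.}
\end{equation}
In the next two lemmas $\nu>0$, $\kappa=\nu+(n-2)/2$, $Y\in\Gamma$, and $\|\cdot\|$ is the $L^2$ norm.

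\begin{lemma}\label{hardy}
If $v\in W^{1,2}(M)$ has compact support and gap $\nu$, and $\rho=|X-Y|$, then $\kappa\|v/\rho\|\le\|Dv\|$.
\end{lemma}
\begin{proof}
Approximate $v$ by functions in $C_c^\infty(M\setminus\Gamma)$ and delete their low Fourier modes. This reduces us to $v\in C^\infty_c(M\setminus\Gamma)$. Let $\xi=\nu D\log r-\kappa D\log\rho$. Since $\Delta\log r=0$, $\Delta\log\rho=(n-2)/\rho^2$ and $Dr\cdot D\rho=r/\rho$, we have $\dv\xi+|\xi|^2=\nu^2/r^2-\kappa^2/\rho^2$. As $\xi$ has no angular component,
\[
\nu^2\|v/r\|^2\le\|v_\theta/r\|^2\le\|Dv-v\xi\|^2=\|Dv\|^2+\nu^2\|v/r\|^2-\kappa^2\|v/\rho\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
Let $\Omega\subset M$ be bounded and open, and let $u\in W^{1,2}_0(\Omega)$ solve $\Delta u=\dv f+g$ with $f,g\in L^2(\Omega)$. Let $0<N<\kappa$, $s>0$ and $d=s+|X-Y|$. Suppose that either {\rm(a)} $u$ has gap $\nu$, or {\rm(b)} $\Omega\subset\Cy$ and $s\ge\kappa$. Then
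\[
\int_\Omega d^{-2N}\big(|Du|^2+d^{-2}u^2\big)\le C(N,\kappa)\int_\Omega d^{-2N}\big(|f|^2+d^2g^2\big).
\]
\end{lemma}
\begin{proof}
Put $w=d^{-N}$ and $v=wu$. Then $\kappa\|v/d\|\le\|Dv\|$. In case (a) this follows from Lemma~\ref{hardy}, because $w$ is independent of $\theta$. In case (b) it follows from $\|v\|^2=-\int v\,x\cdot D_xv\le\|v\|\|Dv\|$. Test the equation with $w^2u$. Since $Du\cdot D(w^2u)=|Dv|^2-N^2v^2/d^2$,
\[
(1-N^2/\kappa^2)\|Dv\|^2\le\|wf\|\big(\|Dv\|+N\|v/d\|\big)+\|dwg\|\,\|v/d\|.
\]
Thus $\|Dv\|+\|v/d\|\le C(\|wf\|+\|dwg\|)$. Finally, $w|Du|\le|Dv|+N|v|/d$.
\end{proof}

Theorems~\ref{T1} and~\ref{T2} need nothing more from this section. For the other two theorems we show that Lipschitz solutions are $C^{1,\mu}$. Fix $0<\mu<1/q$ and define the Morrey norm
\[
\|f\|_{*;\Omega}^2=\sup_{X,\ s>0}s^{2-n-2\mu}\int_{\Omega\cap B_s(X)}|f|^2.
\]
From now on $z$ may be vector valued.

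\begin{lemma}\label{morrey}
There is $\varepsilon_0=\varepsilon_0(n,q,\mu)\in(0,1/2)$ such that, if $z\in W^{1,2}(B_2)$ solves $\dv(aDz)=\dv f$ and $|a-I|\le\varepsilon_0$, then
\[
\sup_{B_1}|z|+[z]_{\mu;B_1}+\|Dz\|_{*;B_1}\le C\big(\|z\|_{W^{1,2}(B_2)}+\|f\|_{*;B_2}\big).
\]
\end{lemma}
\begin{proof}
We follow Campanato's method~\cite{Ca}. Let $\beta=n-2+2\mu$ and fix $N$ with $\beta<2N<n-2+2/q$. We claim that every harmonic $h\in W^{1,2}(B_t(X))$ satisfies
\begin{equation}\label{decay}
\int_{B_s(X)}|Dh|^2\le C(s/t)^{2N}\int_{B_t(X)}|Dh|^2\qquad(s\le t).
\end{equation}
This is trivial for $s\ge t/4$. For single-valued $h$ it holds because $|Dh|^2$ is subharmonic and $2N\le n$.

Suppose $X\in\Gamma$, and scale so that $t=1$. Only $h^\circ$ remains to be treated. Take a radial cutoff $\eta$ for $B_1(X)$ with $\eta=1$ on $B_{1/2}(X)$. Then $g=\Delta(\eta h^\circ)$ vanishes on $B_{1/2}(X)$, and $\|g\|\le C\|Dh\|$ since $\|h^\circ\|\le q\|Dh^\circ\|$ by \eqref{gap}. Lemma~\ref{key}(a) for $\eta h^\circ$, with $\nu=1/q$, gives \eqref{decay}.

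Now let $X$ have distance $r$ from $\Gamma$, with nearest point $Y$. If $t\le r$, then $h$ is single-valued on each sheet. If $r\le s\le t/4$, use $B_s(X)\subset B_{2s}(Y)\subset B_{t/2}(Y)\subset B_t(X)$. If $s<r<t$, pass through the radius $r$. This proves the claim.

Let $X\in B_{3/2}$ and $\phi(s)=\int_{B_s(X)}|Dz|^2$. For $t\le1/2$ let $h$ be harmonic with $z-h\in W^{1,2}_0(B_t(X))$. Testing with $z-h$ gives $\|D(z-h)\|\le\varepsilon_0\|Dz\|+\|f\|$ on $B_t(X)$. Hence
\[
\phi(s)\le C\big((s/t)^{2N}+\varepsilon_0^2\big)\phi(t)+Ct^\beta\|f\|^2_{*;B_2}\qquad(s\le t\le1/2).
\]
As $\phi$ is nondecreasing and $2N>\beta$, the iteration lemma \cite[Lemma 3.4]{HL} gives $\phi(s)\le Cs^\beta(\phi(1/2)+\|f\|_{*;B_2}^2)$ for small $\varepsilon_0$. By Morrey's lemma \cite[Theorem 7.19]{GT}, applied to $z\circ\Phi^{-1}$, this growth bound implies the $C^{0,\mu}$ bound.
\end{proof}

\begin{lemma}\label{remove}
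Let $z\in W^{1,2}_{\rm loc}(\Omega\setminus\Gamma)$ solve $\dv(aDz+b)=0$, with $a,b$ bounded and $a$ uniformly positive definite. Suppose that $\int_{\Omega'\cap\{r<\delta\}}|z|^2=O(\delta^2)$ for every $\Omega'\subset\subset\Omega$. Then $z\in W^{1,2}_{\rm loc}(\Omega)$.
\end{lemma}
\begin{proof}
For a cutoff $\zeta$ supported off $\Gamma$, testing with $\zeta^2z$ gives
\begin{equation}\label{cacc}
\int\zeta^2|Dz|^2\le C\int\big(|z|^2|D\zeta|^2+\zeta^2\big).
\end{equation}
Take $\zeta=\eta\,\chi(r/\delta)$, where $\eta$ is a fixed cutoff in $\Omega$, $\chi=0$ near $0$, and $\chi=1$ on $[1,\infty)$. Then $\zeta z$ stays bounded in $W^{1,2}$ and tends to $\eta z$ as $\delta\to0$.
\end{proof}

\begin{lemma}\label{reg}
Let $u$ be a Lipschitz solution of \eqref{eq} in $B_1$, with $V=(u,Du)$ taking values in a compact convex set $\mathcal K$. Suppose that $A,B$ are $C^1$ near $B_1^n\times\mathcal K$ and satisfy \eqref{ell} there, with $\varepsilon\le\varepsilon_0$. Then $[V]_{\mu;B_R}+\|DV\|_{*;B_R}\le C$ for each $R<1$, with $C$ independent of $u$.
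\end{lemma}
\begin{proof}
Difference quotients give $u\in W^{2,2}_{\rm loc}$ off $\Gamma$. Write $V_0=u$ and $V_j=D_ju$. Differentiating \eqref{eq}, we obtain
\begin{equation}\label{Veq}
\dv\big(a(X,V)DV+b(X,V)\big)=0,
\end{equation}
where $a=D_PA$ acts on each $DV_j$ separately, and
\[
b_0=-a\,(V_1,\dots,V_n),\qquad b_j^i=D_{X_j}A^i+D_ZA^i\,V_j+\delta_{ij}B\quad(j\ge1).
\]
Since $V$ is bounded, Lemma~\ref{remove} and \eqref{cacc} give local $W^{1,2}$ bounds across $\Gamma$.

Let $Y\in\Gamma\cap \overline{B_R}$. In case (ii), Lemma~\ref{morrey} applies near $Y$ after scaling. In case (i) we first \emph{normalize} at $Y$. Subtract from $a$ the antisymmetric part of the constant matrix $a(Y,V(Y))$, which does not change the equation. Then make a linear change of independent variables centered at $Y$ so that $a(Y,V(Y))=I$. After composition with an orthogonal map this change preserves $\Gamma$, so it lifts to $M$. It and its inverse are bounded independently of $u$. The De Giorgi--Nash theorem applies to each $V_j$, so $|a-I|\le\varepsilon_0$ on a ball of controlled radius, and again Lemma~\ref{morrey} applies.

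The points of $B_R$ not yet covered lie at a controlled distance from $\Gamma$. Near such a point each sheet is a single-valued solution, and the same argument applies with the axis translated to pass through the point.
\end{proof}

\section{Existence for the Poisson equation}

\begin{lemma}\label{poisson}
Let $0<\mu<1/q$, and let $f,g$ be symmetric with $[f]_{\mu;\Cy}+\sup_\Cy|g|\le1$. Then $\Delta u=\dv f+g$ has a symmetric solution with $u=0$ on $\partial\Cy$ and $\|u\|_{1,\mu}\le C(n,q,\mu)$.
\end{lemma}
\begin{proof}
Take $\nu=1+1/q$, so that $\kappa=n/2+1/q\le n$, and fix $N$ with $n/2+\mu<N<\kappa$. For $Y\in\Gamma$ and $d=s+|X-Y|$,
\begin{equation}\label{int}
\int_\Cy d^{-2N}(d^{2\mu}+d^2)\le Cs^{n+2\mu-2N}\qquad(0<s\le n).
\end{equation}
For the first term, integrate over all of $M$ and scale. The second is at most $\int_\Cy|X-Y|^{2-2N}$, which is finite because $n-2<2N-2<n$.

By the Riesz representation theorem the equation has a unique solution $u_L\in W^{1,2}_0(\Cy\cap\{|y|<L\})$. By uniqueness it is symmetric. Apply Lemma~\ref{key}(b) to $u_L$, with $s=n$ and with $f-f(Y)$ in place of $f$. Apply Lemma~\ref{key}(a) to $u_L^\circ$, using \eqref{gap} and $|f^\circ|\le(2r)^\mu\le 2d^\mu$. By \eqref{int}, for all $Y\in\Gamma$ and $s\le2$,
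\begin{equation}\label{L2}
\int_{B_2(Y)\cap\Cy}\big(u_L^2+|Du_L|^2\big)\le C,\qquad\int_{B_s(Y)\cap\Cy}|u_L^\circ|^2\le Cs^{n+2+2\mu}.
\end{equation}
Along a sequence $L\to\infty$, the $u_L$ converge weakly in $W^{1,2}$ on bounded sets. The limit $u$ is a symmetric solution that vanishes on $\partial\Cy$ and satisfies \eqref{L2}.

The estimate \eqref{sch} with $t=1/4$ gives $\|\bar u\|_{1,\mu}\le C$. At a point $X=(x,y)$ with $r=|x|>0$, apply \eqref{sch} to $u^\circ$ on each sheet with $t=r/4$, and use \eqref{L2} with $Y=(0,y)$ and $s=2r$. We obtain
\[
|u^\circ(X)|\le Cr^{1+\mu},\qquad|Du^\circ(X)|\le Cr^\mu,\qquad[Du^\circ]_\mu\le C\ \text{ on each sheet of }B_{r/4}(X)\cap\Cy.
\]
Consider two points, and let $r$ be the larger of their distances to $\Gamma$. If they are less than $r/4$ apart in $M$, the third bound controls the H\"older quotient of $Du^\circ$. Otherwise the second does. Hence $\|u^\circ\|_{1,\mu}\le C$.
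\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The function $\omega=1+|y|^2+(n-2)(1-x_1^2)$ is harmonic, and $\omega\ge1+|y|^2$ on $\Cy$. Let $h\in C^0(\overline\Cy)\cap C^1(\Cy)$ be bounded and harmonic, and let $\delta\ge0$. Then
\begin{equation}\label{mp}
h\le\delta\omega\ \text{ on }\partial\Cy\quad\Longrightarrow\quad h\le\delta\omega\ \text{ in }\Cy.
\end{equation}
Indeed, for $\delta'>\delta$ the function $(h-\delta'\omega)^+$ has compact support in $\Cy$, and testing with it shows that it vanishes. In particular $\sup_\Cy|h|=\sup_{\partial\Cy}|h|$. This gives uniqueness, and with it the assertion on periods. It also shows that Lemma~\ref{poisson} defines a linear solution operator $u=\mathcal P(f,g)$.

It remains to treat $f=g=0$. Cutting off and mollifying in $(\theta,y)$, choose smooth symmetric $\varphi_j$, compactly supported in $\overline\Cy\setminus\Gamma$, with $|\varphi_j|\le H$ and $\varphi_j\to\varphi$ locally uniformly on $\partial\Cy$. The functions $h_j=\varphi_j-\mathcal P(0,\Delta\varphi_j)$ are harmonic, and $|h_j|\le H$. Given $\delta>0$, we have $|\varphi_i-\varphi_j|\le\delta\omega$ on $\partial\Cy$ for large $i,j$. By \eqref{mp}, the $h_j$ converge locally uniformly on $\overline\Cy$.

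Let $\eta(r)$ be a cutoff equal to $1$ for $r\le1/2$ and to $0$ for $r\ge3/4$. The gradient estimate for single-valued harmonic functions gives $|\Delta(\eta h_j)|\le CH$. By Lemma~\ref{poisson} and uniqueness, $\|\eta h_j\|_{1,\mu}\le CH$. So the limit of the $h_j$ lies in $C^{1,\mu}(\Cy)$ and is the required solution.
\end{proof}

\section{Existence for nonlinear systems}

\begin{proof}[Proof of Theorem~\ref{T2}]
For symmetric $v$ with $\|v\|_{1,\mu}\le\delta$, define the symmetric function
\[
Tv=\varphi+\mathcal P\big(F(Dv)-D\varphi,\ G(v,Dv)\big),
\]
with $\mathcal P$ acting on each component. For two such functions $v,v'$,
\[
F(Dv)-F(Dv')=\Big(\int_0^1DF\big(tDv+(1-t)Dv'\big)\,dt\Big)(Dv-Dv').
\]
The integral has $C^{0,\mu}$ norm $O(\delta)$, and the Lipschitz constant of $G$ on $\{|Z|+|P|\le\delta\}$ tends to $0$ with $\delta$. By Lemma~\ref{poisson}, we can fix $\delta$ so that $\|Tv-Tv'\|_{1,\mu}\le\frac12\|v-v'\|_{1,\mu}$. Also $\|T0\|_{1,\mu}\le C_1\|\varphi\|_{1,\mu}$. With $\varepsilon=\delta/(2C_1)$, the map $T$ is a contraction of the $\delta$-ball. Its fixed point solves the problem and has norm at most $2C_1\|\varphi\|_{1,\mu}$.
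\end{proof}

\section{Existence for nonlinear equations}

We prove Theorem~\ref{T3}. Suppose $|\varphi|+|D\varphi|+|D^2\varphi|\le H$. Until Step 5 we assume that $\varphi$ is periodic in each $y_i$, and work on the quotient $\Cy'$ of $\Cy$ by the periods. It is bi-Lipschitz to the product of a disc and an $(n-2)$-torus, and hence to a bounded domain in $\R^n$, namely a tube about an embedded torus. So the maximum principle and Rellich's theorem apply on $\Cy'$.

\medskip\noindent
\emph{Step 1: barriers.} These are the usual ones \cite[Chapters 10 and 14]{GT}. Write $Qw=\dv A(Dw)+B(w,Dw)$. Let $\alpha=\beta_1+1$ and $w_0=1+H+\beta_2(e^{2\alpha}-e^{\alpha(x_1+1)})$. By \eqref{s1},
\[
\pm Q(\pm w_0)\le\lambda\beta_2\big(1-\alpha e^{\alpha(x_1+1)}\big)<0\quad\text{in }\Cy.
\]
Next let $c=4\beta_3(1+nH)$ and $\psi(t)=c^{-1}\log(1+t/t_0^2)$. Choose $t_0\in(0,1/2)$ so small that $\psi'\ge1+H$ on $[0,t_0]$ and $\psi(t_0)\ge2\sup w_0$. On the collar $1-t_0\le r\le1$ put $w_\pm=\varphi\pm\psi(1-r)$. Then $1\le|Dw_\pm|\le2\psi'$. Since $r$ is convex, \eqref{s2} gives
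\[
\pm Qw_\pm\le\lambda\psi''+nH\Lambda+|B|\le\lambda\big(\psi''+c(\psi')^2\big)=0.
\]
Fix $K$, depending only on $n,H$ and the $\beta_i$, that bounds $|w|+|Dw|$ for $w=w_0,w_\pm$ and satisfies $K\ge H+\psi'(0)$.

\medskip\noindent
\emph{Step 2: the modified equation.} Let $\chi\in C_c^\infty(\R^n)$ be radial and nonnegative, with $\chi=1$ for $|P|\le K+1$. Let $\vartheta,\tau$ be smooth nondecreasing functions on $\R$, constant near $\pm\infty$, with $\vartheta=0$ on $[0,K]$, $\vartheta=1$ on $[K+1,\infty)$, and $\tau(Z)=Z$ for $|Z|\le K$. With $L=1+\sup|D(\chi A)|$, put
\[
\hat A(P)=\chi(P)A(P)+L\vartheta(|P|)P,\qquad\hat B(Z,P)=\chi(P)B(\tau(Z),P).
\]
These agree with $A,B$ for $|Z|,|P|\le K$ and have the same symmetry. Since $D(\vartheta(|P|)P)\ge\vartheta I$, the matrix $D\hat A$ is bounded and uniformly positive definite. The functions $\hat A(P)-LP$, $\hat B$ and $D\hat B$ are bounded, and $D_Z\hat B\le0$.

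For $h\in L^2(\Cy')$ there is a unique $u_h\in\varphi+W^{1,2}_0(\Cy')$ with $\dv\hat A(Du_h)=-h$, because a Lipschitz strongly monotone map from a Hilbert space to its dual has a Lipschitz inverse. The map $h\mapsto u_h$ is continuous and compact from $L^2$ to $W^{1,2}$, as $L^2$ embeds compactly in $W^{-1,2}$. By uniqueness it preserves symmetry. Apply Schauder's fixed point theorem to $h\mapsto\hat B(u_h,Du_h)$ on the set of symmetric $h$ with $|h|\le\sup|\hat B|$. We obtain a symmetric $u\in\varphi+W^{1,2}_0(\Cy')$ with
\begin{equation}\label{mod}
\dv\hat A(Du)+\hat B(u,Du)=0.
\end{equation}

The barriers of Step 1 are also barriers for \eqref{mod}. By the mean value theorem, the maximum principle applies to their differences with $u$. It gives first $|u|\le w_0\le K$, and then $w_-\le u\le w_+$ on the collar.

Near $\partial\Cy$ each sheet is a bounded single-valued solution of the uniformly elliptic equation \eqref{mod} with $C^2$ boundary values. Such a solution is $C^{1,\alpha'}$ up to the boundary for some $\alpha'>0$ \cite{GG,Li}. Therefore
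\begin{equation}\label{bgrad}
|Du|\le H+\psi'(0)\le K\quad\text{on }\partial\Cy.
\end{equation}

\medskip\noindent
\emph{Step 3: $Du\in W^{1,2}_{\rm loc}(\Cy)$.} Let $e\in\R^n$ be a unit vector. Difference quotients show that $z=D_eu$ is in $W^{1,2}_{\rm loc}$ off $\Gamma$, and that there
\begin{equation}\label{zeq}
\dv\big(aDz+\hat B(u,Du)e\big)=0,\qquad a=D\hat A(Du).
\end{equation}
Translations in $y$ act on all of $M$, so for $D_yu$ this argument works across $\Gamma$. For $D_xu$ it suffices to prove
\begin{equation}\label{avg}
\int_{B_s(Y)}|D_xu|^2\le Cs^n\qquad(Y\in\Gamma,\ s\le1/2),
\end{equation}
where $C$ may depend on $u$. Indeed, a bounded part of $\{r<\delta\}$ is covered by $O(\delta^{2-n})$ balls $B_{2\delta}(Y)$, so Lemma~\ref{remove} then applies.

Equation \eqref{mod} reads $\Delta u=\dv f+g$, where $f=Du-\hat A(Du)/L$ and $g=-\hat B/L$ are \emph{bounded}. Let $\eta$ be a radial cutoff for $B_1(Y)$ equal to $1$ on $B_{1/2}(Y)$. Then
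\[
\Delta(\eta u^\circ)=\dv(\eta f^\circ+2u^\circ D\eta)+\big(\eta g^\circ-f^\circ\cdot D\eta-u^\circ\Delta\eta\big),
\]
again with bounded data. Lemma~\ref{key}(a), with $\nu=1+1/q$ and $n/2<N<\kappa$, gives
\[
\int_{B_s(Y)}|Du^\circ|^2\le Cs^{2N}\int_Md^{-2N}\le Cs^n.
\]
For the single-valued function $\bar u$ we use the classical BMO estimate for Poisson's equation~\cite{Ca}: if $(D\bar u)_s$ is the mean over $B_s(Y)$, then
\[
\int_{B_s(Y)}|D\bar u-(D\bar u)_s|^2\le Cs^n\big(\|D\bar u\|_{L^2(B_1(Y))}+\sup|\bar f|+\sup|\bar g|\big)^2.
\]
By symmetry $(D_x\bar u)_s\in\R^2$ is fixed by a nontrivial rotation, so it is zero. This proves \eqref{avg}.

\medskip\noindent
\emph{Step 4: the modification is inactive.} By Step 3, \eqref{zeq} holds across $\Gamma$. It may be written as
\[
\dv(aDz)+D_P\hat B\cdot Dz+(D_Z\hat B)z=0.
\]
Apply the maximum principle on $\Cy'\cap\{r<t\}$, let $t\uparrow1$, and use \eqref{bgrad}. We find $D_eu\le K$ for every $e$. Thus $|u|,|Du|\le K$, and $u$ solves the original problem.

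\medskip\noindent
\emph{Step 5: general data.} Multiply $\varphi$ by a cutoff $\eta(y/j)$ and extend it periodically. This gives symmetric periodic $\varphi_j$, equal to $\varphi$ for $|y|\le j$, with uniformly bounded $C^2$ norms. The corresponding solutions satisfy $|u_j|,|Du_j|\le K$ with one constant $K$. By Lemma~\ref{reg} on the balls $B_1(Y)$, a subsequence converges in $C^1_{\rm loc}(\Cy)$ and locally uniformly on $\overline\Cy$. The limit $u$ is a symmetric Lipschitz solution, and it lies in $C^{1,\mu}(\Cy)$ for all $\mu<1/q$.

As in Step 2, $u$ is $C^1$ up to $\partial\Cy$. Near $\partial\Cy$ each sheet therefore solves $a^{ij}D_{ij}u=-B$ with continuous coefficients and bounded right side. The $W^{2,p}$ theory \cite[Theorems 9.5 and 9.15]{GT}, applied to a cutoff multiple of $u-\varphi$, shows that $u$ is locally $W^{2,p}$ up to $\partial\Cy$ for all $p<\infty$. Hence $u\in C^{1,\mu}(\overline\Cy)$. \qed

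\section{Analyticity of $q$-valued solutions}

We prove Theorem~\ref{T4}.

\medskip\noindent
\emph{Step 1: passage to the cover.} Single-valued $C^1$ solutions of an analytic elliptic system are analytic \cite[Chapter 6]{Mo}. Consider the analytic germs $v$, at points of $B^n_1\setminus\Gamma$, whose graphs lie in the graph of $\tilde u$. If $\tilde u=\{u_1,\dots,u_q\}$ is a local splitting into solutions, then $\prod_l|v-u_l|^2=0$, so $v$ is the germ of some $u_l$. These germs therefore form a covering space of $B^n_1\setminus\Gamma$ with at most $q$ sheets. The fundamental group of the base is $\mathbb Z$, so the components are the standard $q_i$-fold covers, with $\sum q_i\le q$. Each carries a solution $u$ with $|u|,|Du|\le1/2$, which extends to $\Gamma$ as a Lipschitz function.

It suffices to prove \eqref{an} for each such $u$. Indeed, those with $q_i=1$ are single-valued and, by Lemma~\ref{reg}, $C^1$. Each of the others contributes the branch set $\{(0,y,u(0,y))\}$, and there are at most $q/2$ of them. So let $u$ be such a solution on $B_1\subset M$, and let $\mu=1/(2q)$. At the end we take the least $\varepsilon$ over the finitely many possible degrees.

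Let $V=(u,Du)$. We show that $t\mapsto V(x,y+t)$ extends holomorphically to a ball about $0$ in $\mathbb C^{n-2}$, with radius and bound independent of $u$ and of $(x,y)\in B_R$. Cauchy's inequalities then give \eqref{an}. As at the end of the proof of Lemma~\ref{reg}, it is enough to do this in a neighbourhood of controlled size of each $Y\in\Gamma\cap\overline{B_R}$.

\medskip\noindent
\emph{Step 2: the translated equation.} Move $Y$ to $0$, and in case (i) normalize \eqref{Veq} as in Lemma~\ref{reg}. This change of variables takes translations along $\Gamma$ to translations along $\Gamma$. In both cases we now have $|a(0,V(0))-I|\le\varepsilon$, and $a,b$ are holomorphic and bounded on a complex neighbourhood of $(0,V(0))$. By compactness, its size and the bound are independent of $u$ and $Y$.

Let $E$ be the complex Banach space of continuous $W\in W^{1,2}(B_1)$ with
\[
\|W\|_E=\sup|W|+\|DW\|_*<\infty,\qquad\|\cdot\|_*=\|\cdot\|_{*;B_1}.
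\]
Given $f$ on $B_1$, extend it by zero, solve $\Delta v=\dv f$ in $W^{1,2}_0(B_2)$, and put $Sf=v|_{B_1}$. Lemma~\ref{morrey} gives $\|Sf\|_E\le C_0\|f\|_*$ with $C_0=C_0(n,m,q)$. We take $\varepsilon=\min\{\varepsilon_0,1/(4C_0)\}$.

Replace $V(X)$ by $V(\varrho X)$, with $\varrho>0$ small. By Lemma~\ref{reg},
\begin{equation}\label{small}
\|V-V(0)\|_E\le C\varrho^\mu.
\end{equation}
Fix $\eta\in C^\infty_c(B_1^n)$ equal to $1$ on $B^n_{1/2}$, and put $\Psi_t(X)=X+\eta(X)(0,t)$ and $J_t=D\Psi_t$. For small $t\in\mathbb C^{n-2}$, and $U\in E$ uniformly close to $V(0)$, define
\[
\mathcal F_t(U)=(\det J_t)\big[a(\varrho\Psi_t,U)(DU\,J_t^{-1})+\varrho\,b(\varrho\Psi_t,U)\big]J_t^{-T}
=a_t(X,U)DU+\varrho\,b_t(X,U).
\]
The coefficients $a_t,b_t$ are holomorphic in $(t,U)$ and bounded, uniformly in $X$ and $\varrho$. For small real $t$, the map $\Psi_t$ leaves $x$ unchanged, so it lifts to a uniformly bi-Lipschitz map of $B_1$ onto itself. Changing variables in the weak form of \eqref{Veq} gives
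\begin{equation}\label{trans}
\dv\mathcal F_t(V\circ\Psi_t)=0\quad\text{in }B_1\qquad(t\text{ real}).
\end{equation}

\medskip\noindent
\emph{Step 3: the contraction.} Given a small $\delta>0$, use \eqref{small} to choose $\varrho\le\delta$ so that $\|V\circ\Psi_t-V(0)\|_E\le\delta/2$ for all real $t$ with $|t|\le\delta$. For complex $t$ with $|t|\le\delta$, and $\|W\|_E\le\delta$, put
\[
T_tW=S\big(DW-\mathcal F_t(V+W)+\mathcal F_0(V)\big).
\]
This is holomorphic in $(t,W)$, because $\|hf\|_*\le\sup|h|\,\|f\|_*$ and $\|h\|_*\le C\sup|h|$. With $U=V+W$, its derivative with respect to $W$ is
\[
\dot W\longmapsto S\big((I-a_t)D\dot W-(D_Ua_t\,\dot W)DU-\varrho\,D_Ub_t\,\dot W\big).
\]
Here $|I-a_t|\le\varepsilon+C\delta$ and $\|DU\|_*\le2\delta$, with $C$ independent of $\delta$ and $\varrho$. So the derivative has norm at most $C_0(\varepsilon+C\delta)$. Fix $\delta$ so that this is at most $1/2$. Since $\|T_t0\|_E\le C|t|$, there is $\delta'\in(0,\delta)$ such that $T_t$ is a contraction of the closed $\delta$-ball of $E$ whenever $|t|<\delta'$. Its fixed point $W_t$ is holomorphic in $t$, being the uniform limit of the iterates $T_t^j0$.

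For real $t$, the function $W=V\circ\Psi_t-V$ lies in this ball and has compact support in $B_1$, so $S(DW)=W$. The field $\mathcal F_t(V+W)-\mathcal F_0(V)$ also has compact support in $B_1$, and it is divergence free by \eqref{trans}. Hence $S$ annihilates it. Thus $T_tW=W$, and so $W=W_t$. Consequently
\[
V(x,y+t)=V(x,y)+W_t(x,y)\qquad\text{for }(x,y)\in B_{1/2}\text{ and real $t$ with }|t|<\delta'.
\]
The right side is holomorphic in $t$, and $|W_t|\le\delta$. As $\varrho$, $\delta$ and $\delta'$ do not depend on $u$ or $Y$, this is the extension required in Step 1. \qed

\end{document}
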